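\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\title{Double blocking sets of size less than $3q$ in $\mathrm{PG}(2,q)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\cB}{{\mathcal B}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\cJ}{{\mathcal J}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\Z}{{\mathbb Z}}
\DeclareMathOperator{\PG}{PG}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}
\maketitle

\begin{abstract}
Double blocking sets of $\PG(2,p)$ with fewer than $3p$ points have been known for five primes $p$ only. We show that they exist for every large prime, and that the gain over $3p$ can be of order $\sqrt{\log p/\log\log p}$. For $k$ up to this order we determine the exact minimum size of a double blocking set with two $(p+1-k)$-secants. We also prove, for all large prime powers $q$, the conjecture of Csajb\'ok and H\'eger on double blocking sets of size $3q-1$ with two $(q-1)$-secants. In the other direction, we raise the lower bound $5(p+1)/2$ to $(5+\sqrt7)p/3+2$.
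\end{abstract}

\bigskip
{\it AMS subject classification:} 51E21, 05D40

\bigskip
{\it Keywords:} double blocking set, finite projective plane, absorption.

\section{Introduction}

A double blocking set of $\PG(2,q)$ is a pointset having at least two points on every line. Let $\tau_2(q)$ denote the smallest size of such a set. The sides of a triangle give $\tau_2(q)\le 3q$. If $\F_q$ has a large proper subfield, then two disjoint blocking sets do much better, see \cite{DBHSzVdV,CsK}. For a prime $p$ this idea gains nothing, since a blocking set containing no line has at least $3(p+1)/2$ points \cite{Blokhuis}.

Hill \cite{Hill} asked whether a double blocking set can be obtained from a triangle by exchanging $x$ points for $x-1$ others, and ruled out $x\le5$. Csajb\'ok and H\'eger \cite{CsH} ruled out $x=6$. On the other hand, computer searches produced double blocking sets of size $3p-1$ for $p=13$ \cite{BKW} and for $p=19,31,37,43$ \cite{CsH}. As far as we know, $\tau_2(p)<3p$ has not been shown for any other prime, nor $\tau_2(p)<3p-1$ for any prime (cf.\ the introduction of \cite{CsK}).

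The examples of \cite{CsH}, which also cover $q=16,25,27$, have size $3q-1$ and two $(q-1)$-secants. Hill proved that this forces $q\not\equiv2\pmod3$, and \cite[Conjecture 1.3]{CsH} states that the condition is sufficient for $q\ge13$. We confirm this with finitely many possible exceptions.

\begin{theorem}\label{conj}
If $q\not\equiv2\pmod 3$ is a sufficiently large prime power, then $\PG(2,q)$ has a double blocking set of size $3q-1$ with two $(q-1)$-secants.
\end{theorem}

For primes we can remove many more points from the two lines.

\begin{theorem}\label{main}
There is a constant $\varepsilon>0$ with the following property. Let $p$ be a sufficiently large prime and $2\le k\le\varepsilon\sqrt{\log p/\log\log p}$. Then the minimum size of a double blocking set in $\PG(2,p)$ with two $(p+1-k)$-secants is $3p+1-k$ if $p\equiv1\pmod{k+1}$, and $3p+2-k$ otherwise.
\end{theorem}

The known general lower bound is $\tau_2(p)\ge5(p+1)/2$ for $p>3$, due to Ball and Blokhuis \cite{Ball,BB}. We improve its leading coefficient.

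\begin{theorem}\label{lower}
If $p\ge5$ is a prime, then $\tau_2(p)>\frac{5+\sqrt7}{3}\,p+2$.
\end{theorem}

Thus there is a constant $c>0$ such that, for every large prime $p$,
\[2.548\,p<\tau_2(p)\le 3p-c\sqrt{\log p/\log\log p}.\]
We could not decide whether $\tau_2(p)=(3-o(1))p$. We have not computed the threshold in Theorem \ref{conj}, and the conjecture remains open between the examples of \cite{CsH} and this threshold.

In Section \ref{structure} we turn the construction into an exact covering problem for $2k+1$ pencils, which has additive and multiplicative obstructions. In Section \ref{cover} we show that there are no others. The closest results we know of concern transversals in groups \cite{MP} and toroidal queens \cite{BK}; over $\F_p$ these correspond to three and four pencils with collinear centres. The general scheme comes from design theory. We use R\"odl's nibble \cite{Rodl}, Keevash's splitting and elimination of integral solutions \cite{Keevash}, regularity boosting in the spirit of \cite{GKLO}, and an omni-absorber in the sense of Delcourt and Postle \cite{DP}. The versions we need are proved below, and the main new ingredient is Proposition \ref{integral}. Theorems \ref{conj} and \ref{main} are deduced in Section \ref{constructions}. Section \ref{lowerproof} is independent of the rest.

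\medskip
\noindent\textbf{Preliminaries and notation.} Points and lines of $\PG(2,q)$ are identified with subspaces of $E=\F_q^3$, and sets with their characteristic functions. For an integer valued function or a group ring element $f$, the sum of the absolute values of its coefficients is $\|f\|$. Besides standard facts on algebraic curves, we use three results.

\emph{Weil's bound} (see \cite[Chapter II]{Schmidt}). Let $A\subseteq\F_q$, $|A|=k$, where $k$ is at most the characteristic. Let $\psi$ be a nontrivial additive character, $\chi_a$ ($a\in A$) multiplicative characters, and $g$ a polynomial of degree less than $k$. Unless $g$ is constant and all $\chi_a$ are trivial, $|\sum_{t\notin A}\psi(g(t))\prod_a\chi_a(t-a)|\le3k\sqrt q$.

\emph{McDiarmid's inequality} \cite{McD}. If a function of $m$ independent random variables changes by at most $c$ when one variable is changed, then it deviates from its mean by $t$ or more with probability at most $2\exp(-2t^2/(mc^2))$.

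\emph{Haxell's theorem} \cite{Haxell}. Let $Z\cap R=\emptyset$, and consider a family of sets, each consisting of one element of $Z$ and $r-1$ elements of $R$. Either some pairwise disjoint members cover $Z$, or there are $\emptyset\ne Z'\subseteq Z$ and $Y\subseteq R$ with $|Y|\le(2r-3)(|Z'|-1)$ such that every member meeting $Z'$ meets $Y$.

\section{Properties of double blocking sets with two $(q+1-k)$-secants}
\label{structure}

In Sections \ref{structure}--\ref{constructions} we assume that $2\le k\le q-2$, and that $q$ is a prime or $k=2$. Put $r=2k+1$.

\medskip
\noindent\textbf{Notation.} Let $A,B$ be $k$-subsets of $\F_q$. The \emph{axes} $y=0$ and $x=0$ meet in $O=(0:0:1)$. The points $X_a=(1:0:a)$, $a\in A$, and $Y_b=(0:1:b)$, $b\in B$, are the \emph{holes}. The holes and $O$ are the $r$ \emph{centres}. A line is \emph{special} if it contains at least two centres, and a \emph{spoke} if it contains exactly one. Let $V$ be the set of spokes. We label them as follows:
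\begin{align*}
(O,t)&\colon\ x=ty &&(t\ne0),\\
(X_a,t)&\colon\ z=ax+ty &&(t\notin B),\\
(Y_b,t)&\colon\ z=tx+by &&(t\notin A).
\end{align*}
A point, or a vector of $E$, is \emph{good} if it lies in no special line. The $r$ spokes through a good point form its \emph{star}. For the point $(m:1:z)$ these are
\begin{equation}\label{labels}
(O,m),\qquad (X_a,z-am),\qquad (Y_b,(z-b)/m).
\end{equation}
Distinct stars share at most one spoke. A subset of $V$ is \emph{tiled} if it is a disjoint union of stars.

Let $\cB$ consist of the points of the axes other than the holes, together with a set $\cS$ of points off the axes. Then $\cB$ is a double blocking set if and only if
\begin{equation}\label{crit}
\text{$\cS$ meets every spoke, and meets every line $X_aY_b$ at least twice.}
\end{equation}
For $k=2$ the next argument is Hill's (see also \cite[Lemma 2.1]{CsH}).

\begin{proposition}\label{nec}
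A double blocking set $\cB$ with two $(q+1-k)$-secants has at least $3q+1-k$ points. If equality holds, then $T^{k+1}-1$ splits into linear factors over $\F_q$.
\end{proposition}
\begin{proof}
If the secants meet outside $\cB$, then the lines through their common point give $|\cB|\ge2(q+1-k)+2(q-1)>3q+1-k$. So we may assume that $\cB$ is as above. By \eqref{crit}, for each $a\in A$ the function $z-am$ takes every value on $\cS$, and takes the values in $B$ at least twice. Hence $|\cS|\ge q+k$ and $|\cB|\ge3q+1-k$.

Suppose that equality holds and let $1\le i<k$. The polynomial $\sum_{\cS}(z-am)^i$ in $a$ is constant on $A$, so $\sum_{\cS}m^i=0$. Similarly, $\sum_{\cS}m^{-i}=0$. The values of $m$ on $\cS$ are the nonzero field elements and $k+1$ further ones, $\xi_1,\dots,\xi_{k+1}$. Thus $\sum_l\xi_l^{\,i}=\sum_l\xi_l^{-i}=0$. By Newton's identities, the first $k-1$ elementary symmetric functions of the $\xi_l$ vanish. So does the $k$th, as $\sum_l\xi_l^{-1}=0$. Therefore $\prod_l(T-\xi_l/\xi_1)=T^{k+1}-1$.
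\end{proof}

For $f\in\Z^V$ and a centre $c$, put $f_c(t)=f(c,t)$. For an integer valued function $h$ on a subset of $\F_q$, put $s_i(h)=\sum_th(t)t^i$ and $\pi_u(h)=\prod_t(t-u)^{h(t)}$.

\begin{definition}
A function $f\in\Z^V$ is \emph{admissible} if the following hold.
\begin{itemize}
\item[(A)] The integer $\sum_tf_c(t)$ is the same for all centres $c$.
\item[(B)] For $1\le i<k$, the functions $a\mapsto s_i(f_{X_a})-(-a)^is_i(f_O)$ on $A$ and $b\mapsto s_i(f_{Y_b})-(-b)^is_{-i}(f_O)$ on $B$ agree with polynomials of degree less than $i$.
\item[(C)] For all $a\in A$ and $b\in B$, the quotient $\kappa_{ab}(f)=\pi_b(f_{X_a})/(\pi_0(f_O)\pi_a(f_{Y_b}))$ equals $1$.
\end{itemize}
\end{definition}

Condition (C) corresponds to the product relations of \cite[Proposition 2.5]{CsH}. The admissible functions form a subgroup of $\Z^V$, and by \eqref{labels} it contains every star. Let $\phi(f)$ denote the coset of $f$. Note that $\phi(f)$ is determined by the $r$ integers in (A) and at most $3k^2$ field elements.

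\begin{theorem}\label{tiling}
There is a constant $\varepsilon>0$ such that if $q$ is sufficiently large and $k\le\varepsilon\sqrt{\log q/\log\log q}$, then every admissible set $V\setminus F$ with $|F|\le\log^2q$ is tiled.
\end{theorem}

\section{Proof of Theorem \ref{tiling}}
\label{cover}

Put $L=\log q$. Implied constants are absolute and independent of $\varepsilon$. The symbol $\Lambda$ denotes a factor $L^{O(k)}=q^{o(1)}$, which may change between occurrences. The hypothesis that a set or a norm is \emph{small} means that its size is at most $q/L^{Ck}$, where $C$ is an absolute constant large enough for the statement in question. As $L^{k^2}\le q^{\varepsilon^2}$, we may choose $\varepsilon$ so that the finitely many factors $L^{O(k^2)}$ below are at most $q^{0.01}$.

\subsection{Integral solutions}

For an abelian group $H$, write $[w]$ for the basis elements of the group ring $\Z[H]$, and put $\nabla_u=[0]-[u]$. An \emph{$i$-box} with \emph{sides} $u_1,\dots,u_i$ is an element $\pm[w]\nabla_{u_1}\cdots\nabla_{u_i}$. We have
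\begin{equation}\label{split}
\nabla_{u+v}=\nabla_u+[u]\nabla_v=\nabla_u+\nabla_v-\nabla_u\nabla_v.
\end{equation}

\begin{lemma}\label{boxes}
Let $h=\sum h(w)[w]\in\Z[H]$ have coefficient sum $0$.
\begin{itemize}
\item[(a)] If $\sum h(w)w=0$, then $h$ is a sum of $O(\|h\|)$ $2$-boxes.
\item[(b)] If $H=\F_q$, $1\le j\le k$ and $s_i(h)=0$ for $1\le i<j$, then $h$ is a sum of at most $\Lambda\|h\|$ $j$-boxes.
\end{itemize}
\end{lemma}
\begin{proof}
Clearly, $h$ is a sum of $\|h\|/2$ $1$-boxes. Suppose that $h$ is a sum of $N$ $i$-boxes. Modulo $(i+1)$-boxes, an $i$-box is translation invariant and additive in each side, and each use of these rules costs one $(i+1)$-box. For $i=1$, $O(N)$ steps turn $h$ into a single $\nabla_s$, where $s=-\sum h(w)w$. This proves (a), and (b) for $j\le2$.

Let $2\le i<j$, so $q$ is a prime. Regard $v$ as an integer in $[0,q)$. In $\nabla_u\nabla_v+\nabla_s\nabla_1$, multiplied by any $i-2$ further factors, our rules allow us to replace $(u,v,s)$ by $(2u,v/2,s)$ if $v$ is even, and by $(u,v-1,s+u)$ if $v$ is odd. Thus $O(L)$ steps turn $\nabla_u\nabla_v$ into $\nabla_{uv}\nabla_1$, and $O(kLN)$ steps turn $h$ into a single box $\nabla_s\nabla_1^{i-1}$. As $s_i$ vanishes on $(i+1)$-boxes, $0=s_i(h)=(-1)^ii!\,s$. Hence $s=0$ and $h$ is a sum of $O(kLN)$ $(i+1)$-boxes. Induction gives (b).
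\end{proof}

If $g\in\Z[E]$ is supported on good vectors, let $\partial g\in\Z^V$ be the corresponding combination of stars. Then $(\partial g)_c$ depends only on the image of $g$ in $\Z[E/c]$. The next lemma lets us use arbitrary vectors temporarily.

\begin{lemma}\label{clean}
Let $g\in\Z[E]$ have small norm and let $\cC$ be a set of centres. Suppose that for each $c\in\cC$, the image of $g$ in $\Z[E/c]$ vanishes on $\ell/c$ for every special line $\ell$ through $c$. Then some $g'$ supported on good vectors has the same images for all $c\in\cC$, and $\|g'\|\le8^r\|g\|$.
\end{lemma}
\begin{proof}
Call a subspace a \emph{flat} if it is an intersection of one or more special lines. There are at most $r^4$ flats. For $i=0,1,2$ in turn we clear the flats of vector dimension $i$. For each such flat $\Pi$, subtract
\[g|_\Pi\prod_{c\not\subseteq\Pi}\nabla_{u_c},\]
where $c$ runs over all centres outside $\Pi$, and the vectors $u_c\in c$ are uniform and independent. This element has zero image in $\Z[E/c]$ for every $c\in\cC$: by the factor $\nabla_{u_c}$ if $c\not\subseteq\Pi$, and by the hypothesis otherwise.

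The subtraction replaces each $w\in\Pi$ of the support by vectors $w+\sum_{c\in I}u_c$ with $I\ne\emptyset$. The smaller flats being already cleared, $w$ lies in no other flat of dimension at most $i$. Hence a new vector lies in any given flat of dimension at most $i$, including $\Pi$, with probability at most $1/q$. So some choice avoids them all. Each of the three stages multiplies the norm by at most $2^r$.
\end{proof}

The following lemma also holds with the two axes interchanged.

\begin{lemma}\label{pencil}
Let $c=Y_b$, and let $\cC$ be a set of centres containing $O$ but not $c$. Suppose that $\cC$ has $j$ points on the axis $x=0$, and put $A'=\{a\colon X_a\in\cC\}$. Let $h\colon\F_q\setminus A\to\Z$ have small norm and satisfy
\[\textstyle\sum_th(t)=0,\qquad s_i(h)=0\quad(1\le i<j),\qquad\pi_a(h)=1\quad(a\in A').\]
Then there is $g$ supported on good vectors such that $\|g\|\le\Lambda\|h\|$, $(\partial g)_c=h$, and $(\partial g)_{c'}=0$ for all $c'\in\cC$.
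\end{lemma}
\begin{proof}
Identify $E/c$ with $\F_q^2=\langle e_1,e_2\rangle$ by $(x,y,z)\mapsto(x,z-by)$, and put $w_t=e_1+te_2$. The spoke $(c,t)$ becomes $\langle w_t\rangle$, and the special lines through $c$ become $D_a=\langle w_a\rangle$ ($a\in A$) and $D_\infty=\langle e_2\rangle$. Write $s*\gamma$ for the image of $\gamma\in\Z[\F_q^2]$ under the dilation $w\mapsto sw$.

Let $d$ range over $A'\cup\{\infty\}$, and put $n_\infty=j$ and $n_a=1$. A box is \emph{complete at $d$} if at least $n_d$ of its sides lie in $D_d$. Let $\cI_d$, $\cJ_d$ and $\cJ$ be spanned by the boxes that are complete at $d$, at all indices other than $d$, and at all indices, respectively. These ideals are invariant under dilations. Moreover, $\cI_d\cJ_d\subseteq\cJ$, and $\cJ_d\subseteq\cI_{d'}$ for $d'\ne d$. Every membership and congruence below is obtained by expanding products of $O(k)$ factors or from Lemma \ref{boxes}. Hence it is witnessed by at most $\Lambda$ boxes with $O(k)$ sides, or by at most $\Lambda\|h\|$ such boxes when we sum over $t$.

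\emph{Step 1.} Every box with at least $2k$ sides lies in $\sum_d\cJ_d$. To see this, process its sides one by one. As long as the processed sides leave a term incomplete at two indices $d,d'$, write the next side as $u+v$ with $u\in D_d$, $v\in D_{d'}$, and use $\nabla_{u+v}=\nabla_u+[u]\nabla_v$. There are enough sides, since $\sum n_d\le2k$.

Now let $\alpha,\beta$ be two such boxes. Suppose that $\alpha_d,\beta_d\in\cJ_d$ satisfy $\alpha_d\equiv\alpha$ and $\beta_d\equiv\beta\pmod{\cI_d}$ for each $d$. Then $\beta-\sum_d\beta_d$ lies in every $\cI_d$, so
\begin{equation}\label{crt}
\alpha\beta\equiv\sum_d\alpha\beta_d\equiv\sum_d\alpha_d\beta_d\pmod{\cJ}.
\end{equation}

\emph{Step 2.} Choose greedily $\lambda_1,\dots,\lambda_{6k}\in\F_q$ with no vanishing nonempty subsum. We apply \eqref{crt} to
\[\alpha(t)=\prod_{l\le3k}\nabla_{\lambda_lw_t},\qquad\beta(t)=\prod_{l>3k}\nabla_{\lambda_lw_t}.\]
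Here $\alpha(t)\beta(t)=[0]-\theta(t)$, where $\theta(t)$ is supported on nonzero multiples of $w_t$ and has coefficient sum $1$.

For $a\in A'$, choose $v_1,\dots,v_{3k}\in e_2+D_a$ so that at least $n_d$ of them lie in $D_d$ for each $d\ne a$. As $w_t-(t-a)v_l\in D_a$, we may take
\[\alpha_a(t)=\prod_{l\le3k}\nabla_{\lambda_l(t-a)v_l},\qquad\beta_a(t)=\prod_{l\le3k}\nabla_{\lambda_{3k+l}(t-a)v_l}.\]
Their product is $(t-a)*\gamma_a$, where $\gamma_a\in\cJ_a$ is independent of $t$, and the restriction of $\gamma_a$ to $D_a$ is $[0]$.

For $d=\infty$, expand $\alpha(t)$ and $\beta(t)$ using $\nabla_{\lambda w_t}=\nabla_{\lambda e_1}+[\lambda e_1]\nabla_{\lambda te_2}$. The terms with at least $j$ factors of the second kind lie in $\cI_\infty$. Any other term has at least $2k$ factors of the first kind. By Step 1, their product is congruent modulo $\cI_\infty$ to an element of $\cJ_\infty$ independent of $t$. So we may take $\alpha_\infty(t)$ and $\beta_\infty(t)$, and hence their product, to be of the form $\sum_\mu[\mu te_2]\zeta_\mu$, with $\mu\in\F_q$ and $\zeta_\mu\in\cJ_\infty$ independent of $t$. Lemma \ref{boxes}(b) gives $\sum_th(t)[\mu te_2]\in\cI_\infty$, so $\sum_th(t)\alpha_\infty(t)\beta_\infty(t)\in\cJ$. Summing \eqref{crt} with weights $h(t)$, we obtain
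\begin{equation}\label{inJ}
\sum_th(t)\theta(t)+\sum_{a\in A'}\sum_th(t)\bigl((t-a)*\gamma_a\bigr)\in\cJ.
\end{equation}

\emph{Step 3.} Since $\pi_a(h)=1$, Lemma \ref{boxes}(a) applies in the multiplicative group of $\F_q$. It shows that the inner sum belonging to $a$ is a sum of $O(\|h\|)$ elements $\pm(s*\delta-(ss')*\delta)$, where $\delta=\gamma_a-s''*\gamma_a$ and $ss's''\ne0$. As $\delta\in\cJ_a$, we may replace $\delta$ by $[u]\delta$ for any $u\in D_a$ without affecting \eqref{inJ}. The support of $\delta$ misses $D_a$, so for a suitable $u$ the support of $[u]\delta$ misses $D_\infty$ and all $D_{a'}$, $a'\in A$. The difference of two nonzero dilates of $[u]\delta$ has coefficient sum $0$ on each $\langle w_t\rangle$.

We have thus found an element of $\cJ$ which vanishes on $D_\infty$ and on all $D_a$, $a\in A$, and has coefficient sum $h(t)$ on $\langle w_t\rangle$. Lift each of its boxes to $\Z[E]$, lifting one side in $D_a$ into $X_a$ for each $a\in A'$, and $j$ sides in $D_\infty$ into the $j$ centres of $\cC$ on the axis $x=0$, one into each. The lift has zero image in $\Z[E/c']$ for all $c'\in\cC$. Lemma \ref{clean}, applied with $\cC\cup\{c\}$, finishes the proof.
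\end{proof}

\begin{proposition}\label{integral}
Every admissible $f$ of small norm is a signed sum of at most $\Lambda\|f\|$ stars.
\end{proposition}
\begin{proof}
Subtracting at most $\|f\|$ signed stars, we may assume that $f_O=0$. We now clear the pencils of the points $X_a$, and then those of the points $Y_b$, one at a time. Let $c$ be the next hole and $\cC$ the set of centres already cleared. Then $h=f_c$ satisfies the conditions of Lemma \ref{pencil} for $\cC$. Indeed, its sum and its products are as required by (A) and (C). For $i<j$, the polynomial in (B) has degree less than $i$ and at least $j-1\ge i$ roots, so $s_i(h)=0$.

To control the norm, we split $h$ into two parts. Say $c=Y_b$, the other case being symmetric. For $t\notin A$ let
\[\iota(t)=\bigl((t^i)_{1\le i<k},(t-a)_{a\in A}\bigr)\in H=\F_q^{k-1}\times(\F_q^\times)^k.\]
By Weil's bound, every nontrivial character of $H$ has mean at most $q^{-1/3}$ in absolute value on the elements $\iota(t)$. As $|H|(q^{-1/3})^{6k}<1$, Fourier inversion shows that every element of $H$ is a sum of $3k$ differences $\iota(t)-\iota(t')$. Hence there is $h'$ with sum $0$ and $\|h'\|\le6k$ that has the same values $s_i$ ($1\le i<k$) and $\pi_a$ ($a\in A$) as $h$.

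Apply Lemma \ref{pencil} to $h-h'$ with all centres other than $c$, and to $h'$ with $\cC$. Subtracting the results clears the pencil of $c$ using at most $\Lambda(\|h\|+1)$ stars, and increases $\|f\|$ by at most $\Lambda$. There are $2k$ such steps.
\end{proof}

\subsection{Absorbers}

In this subsection a small set $F$ of spokes is forbidden, and a spoke is \emph{new} if it is not in $F$ and has not occurred earlier in the construction. Two lines meet in one point, so on any spoke there is a good point whose other spokes are new.

\begin{lemma}\label{cube}
Let $P\ne Q$ be good points on a common spoke, and let $F$ be small. There is a set of spokes with two tilings by $2^{r-1}$ stars each, having no star in common, such that the first uses $P$, the second uses $Q$, and every spoke of the set outside the stars of $P$ and $Q$ avoids $F$.
\end{lemma}
\begin{proof}
Let $c_1,\dots,c_r$ be vectors representing the centres, chosen so that $P=\langle w\rangle$ and $Q=\langle w+c_1\rangle$. Put $\mu_1=1$, choose $\mu_2,\dots,\mu_r\in\F_q$ at random, and let $w_I=w+\sum_{i\in I}\mu_ic_i$ for $I\subseteq\{1,\dots,r\}$. Each $w_I$ lies in a given special line with probability at most $1/q$. If $i\notin I\not\subseteq\{1\}$, the same holds for a given spoke through $\langle c_i\rangle$.

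For distinct sets $I,I'$ not containing $i$, the polynomial $\det(c_i,w_I,w_{I'})$ in $\mu_2,\dots,\mu_r$ has degree at most $2$, and it is nonzero. To see this, take the least element $l$ of the symmetric difference of $I$ and $I'$, and set $\mu_l=1$ and all other variables to $0$. The value is $\pm\det(c_i,w',c_l)$ with $w'\in\{w,w+c_1\}$, which is nonzero as $w'$ is good. So the determinant vanishes with probability at most $2/q$.

By the union bound, for some choice none of these events occurs. Since $w_I$ and $w_{I\cup\{i\}}$ lie on the same spoke through $\langle c_i\rangle$, the points with $|I|$ even and those with $|I|$ odd give the two tilings.
\end{proof}

\begin{lemma}\label{absorber}
Let $F$ be small and let $T\subseteq F$ be admissible. Then $T$ has an \emph{absorber}: a set $W\subseteq V\setminus F$ with $|W|\le\Lambda|T|$ such that both $W$ and $W\cup T$ are tiled.
\end{lemma}
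\begin{proof}
Write $T$ as a signed sum of stars by Proposition \ref{integral}, and call the spokes occurring in it \emph{old}. For each term, with point $P$, choose a good point $Q$ on a spoke of $P$ whose other spokes are new. Apply Lemma \ref{cube}, forbidding all spokes met so far, and express the term by the other $2^r-1$ stars of the two tilings. Now every term contains at most one old spoke, and every other spoke in use lies in exactly one positive and one negative term.

For each old spoke $v$, pair off the positive and the negative terms containing $v$. One positive term is left over if $v\in T$, and nothing is left otherwise. The points $P,Q$ of a pair come from different applications of Lemma \ref{cube}, so they are distinct. Apply the lemma to them, again with new spokes, and express the difference of their stars by the other $2^r-2$ stars. These do not contain $v$. In the end the negative terms tile a set $W$ disjoint from $F$, and the positive terms tile $W\cup T$.
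\end{proof}

We need two observations. First, the $r-1$ other spokes of a star containing $v$ form a set with coset $-\phi(v)$. Using this once or twice, for any $T$ we can find sets of at most $r^2|T|$ new spokes with cosets $-\phi(T)$ and $\phi(T)$. Second, call a subset of an abelian group \emph{dissociated} if its subset sums are distinct. Every element of a finite set is a combination, with coefficients $0,\pm1$, of a maximal dissociated subset.

\begin{lemma}\label{local}
Let $F$ be small, and let $T_1,\dots,T_n\subseteq F$ be pairwise disjoint, $n\le L^4$. There is $W\subseteq V\setminus F$ with $|W|\le\Lambda\sum|T_i|$ such that $W\cup\bigcup_{i\in I}T_i$ is tiled whenever $\bigcup_{i\in I}T_i$ is admissible.
\end{lemma}
\begin{proof}
Regard the index sets of admissible unions as vectors in $\Z^n$, and let $\cD$ be a maximal dissociated family of them. Then $2^{|\cD|}\le(|\cD|+1)^n$, so $|\cD|=O(n^2)$. For $J\in\cD$ and $i\in J$, take sets $T^\pm_{J,i}$ of at most $r^2|T_i|$ new spokes with cosets $\pm\phi(T_i)$. All sets of the forms
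\[\bigcup_{i\in J}T^+_{J,i},\qquad\bigcup_{i\in J}T^-_{J,i},\qquad T^+_{J,i}\cup T^-_{J',i},\qquad T_i\cup T^-_{J,i}\]
are admissible. Give each of them an absorber consisting of new spokes, and let $W$ be the union of these absorbers and all the sets $T^\pm_{J,i}$.

Given an admissible union, write its index set as $I=\sum_{J\in\cD}e_JJ$ with $e_J\in\{0,\pm1\}$. Select the set of the first form if $e_J=1$, and that of the second form if $e_J=-1$. For each $i$, the unused sets $T^-_{J,i}$ outnumber the unused sets $T^+_{J,i}$ by one if $i\in I$, and the numbers are equal otherwise. So we can select sets of the last two forms to cover them, and the $T_i$ with $i\in I$, exactly once. Tile each selected set together with its absorber, and tile the other absorbers alone.
\end{proof}

\begin{proposition}\label{omni}
Let $F$ be small and $R\subseteq F$, $|R|\ge2$. There is $W\subseteq V\setminus F$ with $|W|\le\Lambda|R|$ such that $W\cup Z$ is tiled for every admissible $Z\subseteq R$.
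\end{proposition}
\begin{proof}
Halve $R$ repeatedly to get a binary tree of subsets of depth $O(L)$ whose leaves are singletons. A leaf has one \emph{token}, namely itself. For any other node $J$, let $\cD_J$ be a maximal dissociated subset of $\{\phi(Z')\colon Z'\subseteq J\}$. Counting its subset sums gives $2^{|\cD_J|}\le(|\cD_J|q+1)^rq^{3k^2}$, so $|\cD_J|\le L^3$. For each $x\in\cD_J$ give $J$ two tokens, which are sets of at most $r^2|J|$ new spokes with cosets $x$ and $-x$. Let $K_J$ be the union of the tokens of $J$, so that $\phi(K_J)=0$.

For each non-leaf $J$, apply Lemma \ref{local} to the tokens of $J$ and of its children $J',J''$, obtaining a set $W_J$ of new spokes. Let $W$ be the union of the sets $K_J\cup W_J$ over the non-leaves. Then $|W|\le\Lambda|R|$.

Let $Z\subseteq R$ be admissible. For each node $J$ there is a union $Z_J$ of its tokens with $\phi(Z_J)=\phi(Z\cap J)$. We take $Z_J=Z\cap J$ at the leaves and $Z_R=\emptyset$ at the root. For a non-leaf $J$, the set $(K_J\setminus Z_J)\cup Z_{J'}\cup Z_{J''}$ is admissible, so its union with $W_J$ is tiled. These unions partition $W\cup Z$.
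\end{proof}

\subsection{Covering the remaining spokes}

\begin{lemma}\label{nibble}
Let $U\subseteq V$ have the same number $n$ of spokes in each pencil, and let $|V\setminus U|\le q/L^2$. If $L^{-O(k)}\le\eta\le1/16$, then all but $O(\eta rq)$ spokes of $U$ can be covered by disjoint stars contained in $U$.
\end{lemma}
\begin{proof}
We consider only stars contained in $U$, and first give them weights that make all degrees equal. Put $\delta=3/L^2$. Each $v\in U$ has at most $|V\setminus U|+r^2\le\delta n$ points that do not give such a star. So $(1-\delta)n\le\deg v\le n$, and $v$ shares a star with all but at most $\delta n$ spokes of $U$ in every other pencil.

Let $M_{uv}$ be the number of stars containing $u$ and $v$, and let the operator $\Pi$ subtract from a real function on $U$ its mean on each pencil. If $\Pi y=y$, then $\|My-ny\|_\infty\le r\delta n\|y\|_\infty$, whence $\|\Pi My\|_\infty\ge n\|y\|_\infty/2$. Thus $\Pi M$ is invertible on the image of $\Pi$, and $\Pi My=-\Pi\deg$ has a solution with $\|y\|_\infty\le2\delta$. Give a star $\sigma$ the weight $1+\sum_{v\in\sigma}y_v\in[\frac12,2]$. The weighted degrees $\deg+My$ are constant on each pencil. As the pencils have equal size, they are all equal, and they are at least $q/4$.

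We now proceed in rounds, until fewer than $\eta rn$ spokes remain. Suppose that $N$ spokes remain and that, counting only the stars they contain, all weighted degrees lie in $(1\pm\omega)D$, where
\begin{equation}\label{inv}
D\ge q^{0.9},\qquad q^{-0.3}\le\omega\le q^{-0.1}.
\end{equation}
Initially we take $\omega=q^{-0.3}$. Put $m=\lceil\eta N/r^2\rceil$ and $\vartheta=mr/N\in[\eta/r,2\eta/r]$. Draw $m$ stars independently, with probabilities proportional to the weights, and delete all their spokes.

For a spoke $v$, let $d'(v)$ be the total weight of the stars $\sigma\ni v$ that meet no drawn star avoiding $v$. If $v$ survives, this is its new degree. Distinct stars share at most one spoke, so one draw meets $\sigma$ and avoids $v$ with probability $(1+O(\omega))r(r-1)/N$. Hence the mean of $d'(v)$ is $(1\pm\omega)(1+O(r\vartheta\omega))D'$, where $D'=De^{-(r-1)\vartheta}$. One draw affects $d'(v)$ by at most $2r$. By McDiarmid's inequality, with probability $1-o(1)$ all new degrees lie in $(1\pm\omega')D'$, where
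\[\omega'=(1+O(r\vartheta))\omega+q^{-0.3}.\]
The expected number of draws meeting another draw is at most $2m^2r^2/N\le4\eta m$. So we can fix an outcome as above with at most $8\eta m$ such draws. The other draws are disjoint and cover all but a fraction $8\eta$ of the deleted spokes; we keep them.

A round deletes at least $\vartheta N/2$ spokes. Therefore the values $\vartheta$ add up to $O(\log(1/\eta))$, and there are $q^{o(1)}$ rounds. Throughout, $D\ge\eta^{O(r)}q/4$ and $\omega\le\eta^{-O(r)}q^{-0.3+o(1)}$. As $\eta^{-O(r)}=L^{O(k^2)}$, the bounds \eqref{inv} are maintained.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tiling}]
Let $\rho=L^{-Ck}$ with a large constant $C$, and put $d=\rho^{r-1}q$. Note that $\rho^{2r}q\ge q^{0.99}$. Form $R\subseteq V\setminus F$ by taking each spoke independently with probability $\rho$. For $v\in V$, a \emph{link} of $v$ is a set $\sigma\setminus\{v\}\subseteq R$, where $\sigma$ is a star containing $v$. The links of $v$ are pairwise disjoint; let $N(v)$ be their union.

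Let $v\ne v'$. Apart from at most $r$ spokes through the point $v\cap v'$, a spoke lies in $N(v)\cap N(v')$ with probability at most $\rho^{2r-3}$. One spoke affects $|N(v)\cap N(v')|$ by at most $2r$, and the number of links of $v$ by at most $1$. By McDiarmid's inequality we can fix $R$ so that it has $\rho q+O(q^{0.6})$ spokes in each pencil, every $v$ has between $d/2$ and $2d$ links, and
\[|N(v)\cap N(v')|\le2rq\rho^{2r-3}=2rd^2/(\rho q)\qquad(v\ne v').\]

Take $W$ from Proposition \ref{omni}, with $F\cup R$ forbidden. For large $C$ we have $|W|\le q/L^3$. The set $W$ is tiled, so it has equally many spokes in each pencil. We can therefore equalise the pencils of $V\setminus(F\cup R\cup W)$ by setting aside $O(rq^{0.6})$ spokes, and apply Lemma \ref{nibble} with $\eta=\rho^2$. This tiles $V\setminus(F\cup R\cup W)$ apart from a set $Z$ with $|Z|\le\rho q/(64r^2)$.

Suppose that $\emptyset\ne Z'\subseteq Z$, and that a set $Y$ with $|Y|\le2r|Z'|$ meets every link of every $v\in Z'$. By the Cauchy--Schwarz inequality,
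\begin{align*}
\Bigl(\frac{d|Z'|}{2}\Bigr)^2&\le\Bigl(\sum_{v\in Z'}|N(v)\cap Y|\Bigr)^2\le|Y|\sum_{v,v'\in Z'}|N(v)\cap N(v')|\\
&\le2r|Z'|\Bigl(2rd|Z'|+\frac{2rd^2|Z'|^2}{\rho q}\Bigr).
\end{align*}
This gives $1\le16r^2/d+16r^2|Z'|/(\rho q)$, which is false. By Haxell's theorem, $Z$ can be covered by disjoint stars contained in $Z\cup R$.

Let $R'$ be the part of $R$ that is still uncovered. It arises from the admissible set $V\setminus F$ by removing $W$ and some disjoint stars, so it is admissible. Hence $W\cup R'$ is tiled, and so is $V\setminus F$.
\end{proof}

\section{Constructions of double blocking sets of size $3q+1-k$ and $3q+2-k$}
\label{constructions}

Let $q$ and $k$ be as in Theorem \ref{tiling}. The $k$-sets $A$ and $B$ are arbitrary.

\begin{proposition}\label{build}
Let $e\in\{0,1\}$ and $n=k+1+e$. Suppose that $\xi_1,\dots,\xi_n$ are nonzero, not necessarily distinct elements of $\F_q$ with $\sum_l\xi_l^{\,i}=0$ and $\sum_l\xi_l^{-i}=e$ for $1\le i<k$. Then there is a double blocking set of size $3q+1-k+e$ with two $(q+1-k)$-secants.
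\end{proposition}
\begin{proof}
Fix $t_0\notin B\cup(A+B)$. The \emph{extra} spokes are $(O,\xi_1),\dots,(O,\xi_n)$ and, if $e=1$, all the spokes $(X_a,t_0)$ and $(Y_b,t_0-b)$. Let $f^*$ be the constant function $1$ on $V$ plus the extra spokes, counted with multiplicity. We find a set $\cS$ off the axes with exactly $f^*(v)$ points on each spoke $v$ and two points on each line $X_aY_b$. The pencil of $O$ then gives $|\cS|=q-1+n$, and \eqref{crit} yields a double blocking set of size $2q+1-2k+|\cS|=3q+1-k+e$.

On each line $X_aY_b$ take two points $(m:1:am+b)$, with $m=m_{ab}$ and $m=m'_{ab}$, lying on no other special line. They form a set $\cS_0$, each point of which is on $r-2$ spokes. Subtract these spokes from $f^*$ to get $f$. The sum of $f$ on every pencil is $q+k+e-2k^2$, so (A) holds. On $\cS_0$, the function $z-am$ takes each value of $B$ twice, and $(z-b)/m$ takes each value of $A$ twice. Hence, for $1\le i<k$,
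\begin{align*}
s_i(f_{X_a})&=\sum_{b\in B}b^i+et_0^i-\sum_{\cS_0}(z-am)^i,& s_i(f_O)&=-\sum_{\cS_0}m^i,\\
s_i(f_{Y_b})&=\sum_{a\in A}a^i+e(t_0-b)^i-\sum_{\cS_0}\Bigl(\frac{z-b}{m}\Bigr)^i,& s_{-i}(f_O)&=e-\sum_{\cS_0}m^{-i}.
\end{align*}
This gives (B).

Next consider the spokes through a point of $\cS_0$ on $X_{a'}Y_{b'}$. The value of $\kappa_{ab}$ on this set is $1$ if $a'\ne a$ and $b'\ne b$. It is $1/(b'-b)$ if only $a'=a$, it is $a'-a$ if only $b'=b$, and it is $1/m$ if $(a',b')=(a,b)$. Thus $\kappa_{ab}(f)=C_{ab}m_{ab}m'_{ab}$, where $C_{ab}\ne0$ does not depend on $\cS_0$. So (C) holds if we put $m'_{ab}=1/(C_{ab}m_{ab})$. Choosing the values $m_{ab}$ one after the other, we can also ensure that the points of $\cS_0$ are distinct and lie on no other special line, and that their spokes are distinct and not extra. Indeed, only $O(k^3)$ values are excluded at each step.

Finally, on each extra spoke $v$ choose $f(v)$ good points whose other spokes are distinct, not extra and not yet used. Subtracting their stars from $f$ leaves an admissible set $V\setminus F$ with $|F|=O(k^3)$. It is tiled by Theorem \ref{tiling}. The points of the tiling and those chosen earlier form $\cS$.
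\end{proof}

\begin{proof}[Proof of Theorem \ref{conj}]
If $q\not\equiv2\pmod3$, then $T^3-1$ splits over $\F_q$. Apply Proposition \ref{build} with $k=2$ and $e=0$ to its three roots, counted with multiplicity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The lower bounds follow from Proposition \ref{nec}. If $p\equiv1\pmod{k+1}$, apply Proposition \ref{build} with $e=0$ to the $(k+1)$st roots of unity.

Otherwise let $e=1$ and $n=k+2$. It suffices to find $u\ne0$ such that $T^n-uT+u=\prod_l(T-\xi_l)$ with all $\xi_l\in\F_p$. Indeed, then $\prod_l(1-T/\xi_l)=1-T+T^n/u$, and Newton's identities give the required power sums.

Regard $u$ as a variable. The cover $u=T^n/(T-1)$ is tame and has three branch points: $0$, $\infty$ and the image of $n/(n-1)$. Their inertia groups are generated by an $n$-cycle, an $(n-1)$-cycle and a transposition, respectively. So the Galois group over $\overline{\F}_p(u)$ is doubly transitive and contains a transposition; that is, it is $S_n$. The splitting field over $\F_p(u)$ therefore has constant field $\F_p$, and its genus is at most $n!$ by the Riemann--Hurwitz formula. As $n!=p^{o(1)}$, the Hasse--Weil bound gives at least $p+1-2n!\sqrt p>2n!$ rational places. One of them lies above neither $0$ nor $\infty$, and it provides the value of $u$.
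\end{proof}

\section{Proof of Theorem \ref{lower}}
\label{lowerproof}

We combine the lacunary polynomial argument of \cite{Blokhuis,Ball,BB}, which looks at one pencil at a time, with B\'ezout's theorem. A similar B\'ezout count appears, for small $1$-fold blocking sets, in \cite{Sziklai}.

Dualising a smallest double blocking set, we get a set of $N=2p+2+d$ lines such that every point $P$ lies on $m_P\ge2$ of them. Counting incidences gives $d\ge-1$. We may assume that $N<3p$, that is, $d\le p-3$. Call $P$ \emph{heavy} if $m_P\ge3$.

Take any of the $N$ lines as the line at infinity, and let $R(x,y)$ be the product of the equations of the others. Put $U=x^p-x$ and $V=y^p-y$. Write $R=\sum R_{ij}U^iV^j$, where $R_{ij}$ has degree less than $p$ in each variable and total degree at most $\deg R-p(i+j)$. Since $R$ vanishes doubly on $\F_p^2$, we have $R_{00}=R_{10}=R_{01}=0$. Hence
\begin{equation}\label{rep}
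R=\alpha U^2+\beta UV+\gamma V^2,\qquad\deg\alpha,\deg\beta,\deg\gamma\le d+1.
\end{equation}

\begin{lemma}\label{heavy}
The number $s$ of heavy points on any of the $N$ lines satisfies $p+2-d\le s\le d+1$.
\end{lemma}
\begin{proof}
By minimality, the given line has a point $P$ with $m_P=2$. Choose coordinates so that the given line is $y=0$ and the other line through $P$ is at infinity. Every point at infinity is covered twice, so the top homogeneous part of $R$ vanishes on $\F_p^2$. Hence so does the part of degree $d+3$ of $\alpha x^2+\beta xy+\gamma y^2$, and this part is zero because $d+3\le p$.

Put $g=\frac{\partial\alpha}{\partial y}(x,0)$, $\beta_0=\beta(x,0)$ and $h=-xg-\beta_0$. The vanishing of the coefficient of $x^{d+2}y$ above shows that $\deg h\le d$. By \eqref{rep}, $\frac{\partial R}{\partial y}(x,0)=U(gU-\beta_0)$. So, up to a nonzero constant factor,
\[\Phi:=gU-\beta_0=x^pg+h=\prod_{t\in\F_p}(x-t)^{m_{(t,0)}-2}.\]
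This polynomial has degree $N-2-p=p+d$, which forces $\deg g=d\ge0$ and $\deg\beta_0=d+1$. Its $s$ distinct roots are roots of $\beta_0$, so $s\le d+1$.

The polynomial $\Phi'g-\Phi g'=h'g-hg'$ is nonzero. Otherwise $h/g$ would be constant, as $d<p$, and $\Phi$ would have a root of multiplicity at least $p$, giving a point on $p+2$ lines. This polynomial has degree at most $2d-2$, and it is divisible by $\gcd(\Phi,\Phi')$, whose degree is at least $p+d-s$. Thus $s\ge p+2-d$.
\end{proof}

The polynomials $\alpha,\beta,\gamma$ in \eqref{rep} have no common factor. Indeed, an irreducible common factor would be the equation of one of our lines. The remaining lines would still cover $\F_p^2$ twice, so this line would have at least $p$ heavy points, contrary to Lemma \ref{heavy}.

As $U,V$ are local coordinates at each point of $\F_p^2$, the polynomials $\alpha,\beta,\gamma$ all vanish at every affine heavy point. B\'ezout's theorem, applied to two coprime linear combinations of them over $\overline{\F}_p$, shows that there are at most $(d+1)^2$ such points. Including the line at infinity, the number $n$ of heavy points is at most $(d+1)(d+2)$.

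Counting incidences with heavy points and using Lemma \ref{heavy}, we obtain
\begin{align*}
N(p+2-d)&\le\sum_{P\text{ heavy}}m_P=\sum_P(m_P-2)+2n\\
&\le N(p+1)-2(p^2+p+1)+2(d+1)(d+2).
\end{align*}
This simplifies to $3d^2+(2p+7)d\ge2p^2+4p$. If $d\le(\sqrt7-1)p/3$, then $3d^2+2pd\le2p^2$ and $7d<4p$, a contradiction. Hence $N=2p+2+d>(5+\sqrt7)p/3+2$, which proves Theorem \ref{lower}.\qed

\end{document}
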